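\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\ot}{\otimes}
\newcommand{\lh}{\multimap}
\newcommand{\rh}{\mathrel{\reflectbox{$\multimap$}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\vect}{\mathsf{vect}}
\newcommand{\Hmod}{H\text{-}\mathrm{mod}^{\mathrm{fd}}}
\newcommand{\head}[1]{\medskip\textit{\textbf{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
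\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Morita duality and Grothendieck--Verdier structures]{Morita duality and the lifting of Grothendieck--Verdier structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for lifting Grothendieck--Verdier duality. Let $U$ be a conservative lax monoidal functor to a Grothendieck--Verdier category that preserves internal homs into an object $K$, relative to the algebra $U(1)$. We show that $K$ is dualizing whenever $U(K)$ is a Morita duality, and we determine exactly when the converse holds. Demirdilek's lifting theorem is the case in which the Morita duality comes from a Frobenius form.

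It follows that dualizing bimodules over a pure algebra correspond to Morita equivalences between the algebra and its double dual. Over a finite Grothendieck--Verdier category, all bimodule categories admit a dualizing object if and only if the double dual functor is inner. We also prove a converse to Allen's theorem on Hopf algebroids with antipode. Finally, we exhibit a Hopf algebroid that is free of finite rank over its base, and a commutative algebra in a modular category, whose categories of modules and of local modules, respectively, have no dualizing object.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Linear duality exchanges the finite-dimensional left and right modules over a finite-dimensional algebra. By a theorem of Morita \cite{Mor}, every other linear duality between these categories differs from it by an invertible bimodule. We show that the same twist governs the lifting of Grothendieck--Verdier duality along a functor. Allowing for it turns a sufficient criterion into a necessary and sufficient one.

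\head{Frobenius forms.}
A \emph{Grothendieck--Verdier (GV) category}, or $\ast$-autonomous category \cite{Bar,BD}, is a monoidal category $\cD$ with an object $k$ whose internal homs $D=(k\rh-)$ and $D'=(-\lh k)$ exist and are mutually inverse antiequivalences. Such an object is called \emph{dualizing}. Let $U\colon\cC\to\cD$ be a conservative lax monoidal functor on a closed monoidal category. Demirdilek's lifting theorem \cite[Thm.~A]{Dem} states that $K\in\cC$ is dualizing if there is a \emph{Frobenius form}, that is, a morphism $\upsilon\colon U(K)\to k$ inducing isomorphisms
\begin{equation}\label{eq:frob}
U(X\lh K)\longrightarrow D'U(X)\qquad\text{and}\qquad U(K\rh X)\longrightarrow DU(X)
\end{equation}
for all $X\in\cC$. This is the most general lifting criterion known to us. It covers results of Hasegawa--Lemay on Hopf monads \cite{HL}, of Allen on Hopf algebroids \cite{All}, and of Creutzig--McRae--Shimizu--Yadav on local modules \cite{CMSY}. It is silent, however, when no Frobenius form exists. In particular, it cannot show that a category has no dualizing object.

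\head{Question.} Can one decide from $U(K)$ whether $K$ is dualizing?

\head{Morita dualities.}
The object $A=U(1)$ is an algebra, and $U$ takes values in $A$-bimodules. We call a bimodule $W$ a \emph{Morita duality} if the $A$-linear internal homs into $W$ give an antiequivalence between left and right $A$-modules. We say that $U$ is \emph{closed at $K$} if it sends internal homs into $K$ to $A$-linear internal homs into $U(K)$. Lastly, $U$ is \emph{cogenerating} if the duals of the two regular $A$-modules embed into powers of modules in the image of $U$ (Definition~\ref{def:closed}).

\begin{thmA}[Theorem~\ref{thm:main}]
Let $U\colon\cC\to\cD$ be a conservative lax monoidal functor to a GV-category, and suppose that $U$ is closed at $K\in\cC$. If $U(K)$ is a Morita duality, then $K$ is dualizing. If $\cD$ has equalizers, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $K$ is dualizing and $U$ is cogenerating.
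\item $U(K)$ is a Morita duality.
\item $DU(K)$ is an invertible $(D^2A,A)$-bimodule.
\end{enumerate}
\end{thmA}

A Frobenius form makes $U$ closed at $K$ and makes $U(K)$ a Morita duality (Proposition~\ref{prop:frob}). Thus Theorem~A contains \cite[Thm.~A]{Dem}, and it does so strictly (Example~\ref{ex:strict}). The first assertion is formal, and its proof follows that of \cite{Dem}. The main point is the implication (a)$\Rightarrow$(b). It passes from the reflexivity of the modules in the image of $U$ to that of all modules, and requires neither adjoints of $U$ nor flatness. The equivalence also shows that cogeneration is exactly the hypothesis that a converse needs.

\head{Bimodules.}
By \cite[Prop.~6.1]{Dem}, the category ${}_A\cD_A$ of bimodules over an algebra $A$ is a GV-category if the coalgebras $DA$ and $D'A$ are isomorphic. Theorem~A yields the exact condition for \emph{pure} algebras (Definition~\ref{def:pure}). These include all nonzero algebras in tensor categories.

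\begin{thmB}[Theorem~\ref{thm:bimod}]
Let $A$ be a pure algebra in a GV-category $\cD$ with equalizers. The dualizing objects of ${}_A\cD_A$ correspond to the invertible $(D^2A,A)$-bimodules. In particular, ${}_A\cD_A$ is a GV-category if and only if $A$ is Morita equivalent to $D^2A$.
\end{thmB}

One would like a lifting theorem that needs no candidate $K$ at all, as is the case for rigidity \cite{BLV}. No such theorem holds. For bimodules over finite categories, we identify the obstruction.

\begin{thmC}[Theorem~\ref{thm:inner}]
Let $\cD$ be a finite GV-category. Then ${}_A\cD_A$ is a GV-category for every algebra $A$ if and only if the monoidal functor $D^2$ is isomorphic to conjugation by an invertible object.
\end{thmC}

This determines how far the pivotality assumption in \cite[Cor.~6.3]{Dem} can be relaxed. For the proof we construct one algebra whose Morita class is moved by every monoidal autoequivalence that is not inner (Proposition~\ref{prop:test}).

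\head{Applications.}
Theorem~A gives converses in the remaining applications of \cite{Dem} as well.
\begin{itemize}
\item \textit{Hopf monads (Corollary~\ref{cor:monad}).} If the unit $k\to T(k)$ of a Hopf monad is a strong monomorphism, then a $T$-module is dualizing if and only if its underlying object is.
\item \textit{Hopf algebroids (Theorem~\ref{thm:algebroid}).} Over a basic base algebra, and under either of two mild conditions, the finite-dimensional modules over a Hopf algebroid form a GV-category if and only if there is an antipode. This is a converse to \cite[Thm.~4.5]{All}.
\item \textit{Local modules (Proposition~\ref{prop:local}).} In a braided finite tensor category, the local $A$-modules form a GV-category if and only if some invertible twist of $D'A$ is local.
\item \textit{Counterexamples (Examples~\ref{ex:taft} and~\ref{ex:fib}).} We give a Hopf algebroid, free of finite rank over its base, that has neither an antipode nor a dualizing module. We also give a category of local modules without a dualizing object, settling a point left open in the introduction of \cite{CMSY}.
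\end{itemize}

\head{Outline.}
Section~\ref{sec:morita} treats Morita dualities in a GV-category. Section~\ref{sec:alg} collects what we need about triangular algebras and Hopf algebroids. Theorem~A is proved in Section~\ref{sec:lift} and applied in Section~\ref{sec:app}. The proofs of the auxiliary results are in Appendix~\ref{sec:proofs}.

\subsection{Notation and conventions}
\begin{itemize}
\item We suppress associators, unitors, and the structure isomorphisms of strong monoidal functors.
\item We write ${}_A\cD$, $\cD_A$ and ${}_B\cD_A$ for the categories of left modules, right modules and bimodules in $\cD$. Two algebras are \emph{Morita equivalent} if there is a bimodule between them that is invertible for the relative tensor product.
\item $\Bbbk$ is a field, and $\vect$ is the category of finite-dimensional $\Bbbk$-vector spaces. Tensor categories are as in \cite{EGNO}; they are abelian and rigid, with simple unit.
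\item A GV-category is \emph{finite} if it is a finite $\Bbbk$-linear abelian category with bilinear tensor product. It need not be rigid, and its unit need not be simple.
\end{itemize}

\section{Morita dualities}\label{sec:morita}

\subsection{Grothendieck--Verdier categories}
In a monoidal category, $X\lh Z$ and $Z\rh X$ denote objects representing $\Hom(X\ot-,Z)$ and $\Hom(-\ot X,Z)$, respectively.

\begin{definition}
An object $K$ of a monoidal category $\cC$ \emph{admits duals} if $X\lh K$ and $K\rh X$ exist for all $X\in\cC$. These two contravariant functors are then adjoint, with units
\[
d_X\colon X\longrightarrow (K\rh X)\lh K,\qquad \widetilde d_X\colon X\longrightarrow K\rh(X\lh K).
\]
The object $K$ is \emph{dualizing} if $d$ and $\widetilde d$ are invertible.
\end{definition}

For the rest of the paper, $\cD$ is a GV-category with dualizing object $k$ and duality functors $D=(k\rh-)$ and $D'=(-\lh k)$.

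\begin{remark}[Closedness and the double dual]\label{rem:GV}
We recall three facts from \cite{BD}. First, $\cD$ is closed, with $Z\lh X\cong D'(DX\ot Z)$. Second, the dualizing objects of $\cD$ are the tensor products of $k$ with invertible objects. Third, there is a natural \emph{rotation} isomorphism
\[
\Hom(X\ot Y,k)\cong\Hom(X,DY)\cong\Hom(D^2Y,DX)\cong\Hom(D^2Y\ot X,k),
\]
and $D^2$ is a monoidal equivalence in such a way that rotating $Y_1\ot Y_2$ agrees with rotating first $Y_2$ and then $Y_1$.

Since $\cD$ is self-dual, it has equalizers if and only if it has coequalizers. In that case, relative tensor products exist.
\end{remark}

\begin{remark}[Strong epimorphisms]\label{rem:strong}
An epimorphism is \emph{strong} if it has the left lifting property with respect to all monomorphisms. Coequalizers are strong epimorphisms. Strong epimorphisms are stable under composition and under the left adjoints $-\ot Z$ and $Z\ot-$. If $gf$ is a strong epimorphism, then so is $g$. A monic strong epimorphism is invertible. Strong monomorphisms are defined dually, and $D$ exchanges the two classes.

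An \emph{embedding} of modules is a module morphism that is a strong monomorphism in $\cD$. If $\cD$ is abelian, every monomorphism is strong.
\end{remark}

\subsection{Dualities between module categories}
Let $A$ be an algebra in $\cD$. For left modules $M$ and $W$, let $M\lh_AW$ be the object representing $Z\mapsto\Hom_A(M\ot Z,W)$. For right modules $N$ and $W$, let $W\rh_AN$ be the object representing $Z\mapsto\Hom_A(Z\ot N,W)$. If $\cD$ has equalizers, these exist and are regular subobjects of $M\lh W$ and $W\rh N$.

Suppose that $W$ is a bimodule. Then $M\lh_AW$ is a right module, $W\rh_AN$ is a left module, and
\begin{equation}\label{eq:adj}
\Hom_{\cD_A}(N,M\lh_AW)\cong\Hom_{{}_A\cD_A}(M\ot N,W)\cong\Hom_{{}_A\cD}(M,W\rh_AN).
\end{equation}

\begin{definition}
A left or right module is \emph{$W$-reflexive} if the unit of the adjunction \eqref{eq:adj} is invertible at it. The bimodule $W$ is a \emph{Morita duality} if $M\lh_AW$ and $W\rh_AN$ always exist, and all left and right modules are $W$-reflexive.
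\end{definition}

For $\cD=\vect$ this is the notion of \cite{Mor}. For $A=1$, the Morita dualities are the dualizing objects of $\cD$.

The next lemma compares an arbitrary bimodule with the duality $D$. For finite tensor categories, part (i) is in \cite[\S2.4]{DSPS}.

\begin{lemma}\label{lem:dual}
Suppose that $\cD$ has equalizers, and put $B=D^2A$.
\begin{enumerate}[label=(\roman*)]
\item The functor $D$ induces antiequivalences ${}_A\cD\to\cD_A$, $\cD_A\to{}_B\cD$ and ${}_A\cD_A\to{}_B\cD_A$. The composite of the first two is the functor induced by $D^2$.
\item Let $W$ be an $A$-bimodule and $P=DW$. There are natural isomorphisms of left $B$-modules
\[
D(Z\lh N)\cong DN\ot Z,\qquad D(M\lh_AW)\cong P\ot_AM,
\]
for $Z\in\cD$, $N\in\cD_A$ and $M\in{}_A\cD$.
\item $W$ is a Morita duality if and only if $P$ is invertible.
\end{enumerate}
\end{lemma}

\begin{remark}[Reflexivity]\label{rem:refl}
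By (i) and (ii), the functor $D$ turns \eqref{eq:adj} into the adjunction $(P\ot_A-)\dashv(P\lh_B-)$. Hence a left module $M$ is $W$-reflexive if and only if the unit of this adjunction is invertible at $M$. A right module $N$ is $W$-reflexive if and only if its counit is invertible at $DN$.
\end{remark}

We also need an internal form of Morita's theorem on generators; compare \cite{Mor,Par}.

\begin{lemma}\label{lem:gen}
Suppose that $\cD$ has equalizers. Let $A$ and $B$ be algebras, and let $P$ be a $(B,A)$-bimodule whose right action induces an isomorphism $A\to(P\lh_BP)$. Assume that, for some $Y\in\cD$, there is a left $B$-linear strong epimorphism $P\ot Y\to B$. Then the counit
\[
\epsilon_N\colon P\ot_A(P\lh_BN)\longrightarrow N
\]
is invertible for every left $B$-module $N$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:morita}.

\section{Algebraic structures for the lifting theorem}\label{sec:alg}

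\subsection{Triangular algebras}
In this subsection $\cD$ is finite, and $\Sigma$ is a linear monoidal autoequivalence of $\cD$. We call $\Sigma$ \emph{inner} if it is monoidally isomorphic to $g\ot-\ot g^{-1}$ for an invertible object $g$.

\begin{definition}
A \emph{triangular algebra} with vertices $0,\dots,n$ is an algebra $A=\bigoplus_{v\le w}A_{vw}$ given by objects $A_{vw}$ with $A_{vv}=1$ and by associative, unital products $A_{uv}\ot A_{vw}\to A_{uw}$. We write $e_vA=\bigoplus_wA_{vw}$ and $Ae_w=\bigoplus_vA_{vw}$.
\end{definition}

The unit of a triangular algebra is a split monomorphism. A right module is a family $(M_v)$ with actions $M_v\ot A_{vw}\to M_w$, and
\[
\Hom_A(X\ot e_vA,M)\cong\Hom(X,M_v).
\]
The simple modules are the simple objects $L\in\cD$ placed at a single vertex $v$. If $P_L$ is the projective cover of $L$, then the projective cover of this module is $P_L\ot e_vA$. It has length
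\[
\ell(L,v)=\sum_w\operatorname{length}(P_L\ot A_{vw}).
\]
We call $A$ \emph{separated} if $\ell(L,v)\ne\ell(L',w)$ for all $L,L'$ whenever $v\neq w$.

\begin{lemma}\label{lem:tri}
Let $A$ be a separated triangular algebra that is Morita equivalent to $\Sigma A$. Then there are invertible objects $g_0,\dots,g_n$ and isomorphisms
\[
\theta_{vw}\colon\Sigma A_{vw}\longrightarrow g_v\ot A_{vw}\ot g_w^{-1}
\]
that are compatible with the products.
\end{lemma}

\begin{proposition}\label{prop:test}
There is a triangular algebra $A$ in $\cD$ with the following property: every linear monoidal autoequivalence $\Sigma$ for which $\Sigma A$ is Morita equivalent to $A$ is inner.
\end{proposition}

See Appendix~\ref{app:tri} for the proofs.

\subsection{Hopf algebroids}
Let $R$ be a finite-dimensional $\Bbbk$-algebra, and let $(H,s,t,\Delta,\epsilon)$ be a left bialgebroid over $R$, of any dimension. An $H$-module is an $R$-bimodule via $rxr'=s(r)t(r')x$, and modules are tensored over $R$. As in \cite{BLV,Dem}, we call $H$ a \emph{Hopf algebroid} if both of its Galois maps are bijective. Equivalently, the forgetful functor to $R$-bimodules preserves both internal homs \cite[Thm.~3.6]{BLV}.

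In that case $K\rh X$ and $X\lh K$ are the spaces of right and of left $R$-linear maps $X\to K$. By \cite[Thm.~3.5]{Sch}, for each $h\in H$ there are finitely many $h_i,h_i'\in H$ such that
\begin{equation}\label{eq:trans}
(h\phi)(x)=\sum_ih_i\,\phi(h_i'x)
\end{equation}
for all modules $X,K$ and all $\phi\in(K\rh X)$. The analogous statement holds for $X\lh K$.

\begin{definition}[{\cite[Def.~4.1]{BS}}]
An \emph{antipode} on $H$ is an algebra antiautomorphism $S$ with $St=s$ such that, in $H\ot_RH$,
\begin{align}
S(h_{(1)})_{(1)}h_{(2)}\ot S(h_{(1)})_{(2)}&=1\ot S(h),\label{eq:S1}\\
S^{-1}(h_{(2)})_{(1)}\ot S^{-1}(h_{(2)})_{(2)}h_{(1)}&=S^{-1}(h)\ot1.\label{eq:S2}
\end{align}
\end{definition}

If $H$ has an antipode, then the category $\Hmod$ of finite-dimensional modules is a GV-category \cite[Thm.~4.5]{All}. The following lemma goes in the other direction. It is close to the comparison in \cite{BS} between antipodes and the $\ast$-autonomous structures of Day and Street \cite{DS}. We give a direct proof in Appendix~\ref{app:hopf}.

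\begin{lemma}\label{lem:antipode}
Let $H$ be a Hopf algebroid and $K\in\Hmod$. If some $\upsilon\in K^*$ freely generates $K^*$ both as a left and as a right $R$-module, then $H$ has an antipode.
\end{lemma}

\section{Lifting theorem}\label{sec:lift}

Let $U\colon\cC\to\cD$ be a lax monoidal functor, and let $K\in\cC$ admit duals. We do not assume that $\cC$ is closed. Put $A=U(1)$ and $W=U(K)$. Every $U(X)$ is an $A$-bimodule, and every morphism $X\ot Y\to K$ induces a bimodule morphism $U(X)\ot U(Y)\to W$. In particular, the evaluations induce pairings
\begin{equation}\label{eq:pair}
U(X)\ot U(X\lh K)\longrightarrow W,\qquad U(K\rh X)\ot U(X)\longrightarrow W.
\end{equation}

\begin{definition}\label{def:closed}
The functor $U$ is \emph{closed at $K$} if, for all $X\in\cC$, the pairings \eqref{eq:pair} exhibit
\[
U(X\lh K)\cong U(X)\lh_AW\qquad\text{and}\qquad U(K\rh X)\cong W\rh_AU(X).
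\]
It is \emph{cogenerating} if, for some $X,X'\in\cC$ and $Z,Z'\in\cD$, there are embeddings
\[
DA\longrightarrow\big(Z\lh U(X)\big)\quad\text{in }\cD_A,\qquad D'A\longrightarrow\big(U(X')\rh Z'\big)\quad\text{in }{}_A\cD.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $U$ is conservative and closed at $K$.
\begin{enumerate}[label=(\roman*)]
\item If $U(K)$ is a Morita duality, then $K$ is dualizing.
\item If $\cD$ has equalizers, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $K$ is dualizing and $U$ is cogenerating.
\item $U(K)$ is a Morita duality.
\item $DU(K)$ is an invertible $(D^2A,A)$-bimodule.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The morphism $d_X$ is the transpose of the evaluation $(K\rh X)\ot X\to K$. By naturality of the lax monoidal structure, $U(d_X)$ is therefore the transpose of the second pairing in \eqref{eq:pair}. Since $U$ is closed at $K$, this identifies $U(d_X)$ with the unit of \eqref{eq:adj} at the right module $U(X)$. In the same way, $U(\widetilde d_X)$ is the unit at the left module $U(X)$. As $U$ is conservative, we obtain:
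\begin{equation}\label{eq:key}
K\text{ is dualizing}\iff\text{every }U(X)\text{ is $W$-reflexive on both sides.}
\end{equation}
This proves (i).

We turn to (ii). The equivalence of (b) and (c) is Lemma~\ref{lem:dual}(iii).

Assume (b). Then $K$ is dualizing by (i). The right module $DA$ is reflexive, so it has the form $M\lh_AW$ and embeds into $M\lh U(K)$. The same argument applies to $D'A$. Hence $U$ is cogenerating, and (a) holds.

Assume (a), and put $B=D^2A$ and $P=DW$. We check the hypotheses of Lemma~\ref{lem:gen}. By \eqref{eq:key}, the left module $A=U(1)$ is reflexive. By Remark~\ref{rem:refl}, this says that $A\to(P\lh_BP)$ is invertible.

Next, choose an embedding $DA\to(Z\lh U(X))$ of right modules. By Lemma~\ref{lem:dual}(i), the left $B$-module $D(DA)$ is the regular one. Applying $D$ and Lemma~\ref{lem:dual}(ii), we get a $B$-linear strong epimorphism $DU(X)\ot Z\to B$. By \eqref{eq:key}, the right module $U(X)$ has the form $M\lh_AW$, so that $DU(X)\cong P\ot_AM$. The composite
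\[
P\ot M\ot Z\longrightarrow(P\ot_AM)\ot Z\longrightarrow B
\]
is then a $B$-linear strong epimorphism, by Remark~\ref{rem:strong}.

Lemma~\ref{lem:gen} and Remark~\ref{rem:refl} now show that all right $A$-modules are $W$-reflexive. Reversing the tensor products of $\cC$ and $\cD$ preserves (a) and exchanges left and right modules. So all left modules are $W$-reflexive too, which is (b).
\end{proof}

We compare the theorem with \cite[Thm.~A]{Dem}.

\begin{proposition}\label{prop:frob}
If $\upsilon\colon U(K)\to k$ is a Frobenius form, then $U$ is closed at $K$ and $U(K)$ is a Morita duality.
\end{proposition}

\begin{proof}
The morphisms \eqref{eq:frob} are the transposes of the pairings \eqref{eq:pair} followed by $\upsilon$. For $X=1$, the first of them is an isomorphism from the left module $W$ to the coinduced module $D'A=(A\lh k)$. Hence $\upsilon_*\colon\Hom_A(M,W)\to\Hom(M,k)$ is bijective for all left modules $M$. Applying this to $M\ot Z$ shows that $M\lh_AW$ exists and equals $D'M$, and that its universal pairing followed by $\upsilon$ is the evaluation. Symmetrically, $W\rh_AN$ equals $DN$.

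Under these identifications, the comparison morphisms of Definition~\ref{def:closed} are the isomorphisms \eqref{eq:frob}. The units of \eqref{eq:adj} are the units of the GV-category $\cD$, which are invertible.
\end{proof}

\begin{example}[Sharpness]\label{ex:strict}
Let $R\neq0$ be a finite-dimensional algebra, and take $U=(-\ot R)\colon\vect\to\vect$ and $K=\Bbbk$. Then $U$ is conservative and closed at $K$, with $A=W=R$. A Frobenius form exists if and only if $R$ is a Frobenius algebra. The bimodule $R$ is a Morita duality if and only if $R$ is self-injective.

If $R$ is self-injective but not Frobenius, then Theorem~\ref{thm:main}(i) applies and \cite[Thm.~A]{Dem} does not. If $R$ is not self-injective, then $K$ is dualizing although $U(K)$ is not a Morita duality. So cogeneration cannot be omitted from (a).
\end{example}

Over a finite tensor category, cogeneration often follows from the existence of a dualizing object. The \emph{radical} of an algebra in such a category is its greatest nilpotent ideal.

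\begin{lemma}\label{lem:rad}
Let $\cD$ be a finite tensor category, let $\cC$ be abelian, and let $U$ be exact, conservative and closed at a dualizing object $K$. If the radical of $A=U(1)$ is the image under $U$ of a subobject of $1$, then $U$ is cogenerating.
\end{lemma}

The proof, in Appendix~\ref{app:rad}, uses the theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ} on exact algebras.

\section{Applications}\label{sec:app}

Throughout this section, $\cD$ has equalizers.

\subsection{Hopf monads}

\begin{corollary}\label{cor:monad}
Let $T$ be a Hopf monad on $\cD$ whose unit $k\to T(k)$ is a strong monomorphism. A $T$-module is dualizing if and only if its underlying object is dualizing in $\cD$.
\end{corollary}

\begin{proof}
The forgetful functor is conservative and strict monoidal, and it preserves both internal homs \cite[Thm.~3.6]{BLV}. Here $A=1$, and $D1\cong k\cong D'1$ embeds into the free module $T(k)$. Apply Theorem~\ref{thm:main}.
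\end{proof}

The `if' part is due to Hasegawa and Lemay \cite[Thm.~5.9]{HL}.

\subsection{Bimodules}

\begin{definition}\label{def:pure}
An algebra $A$ with unit $\eta$ is \emph{pure} if $\eta\ot X$ and $X\ot\eta$ are strong monomorphisms for all $X\in\cD$.
\end{definition}

An algebra is pure if $\eta$ is a split monomorphism. Every nonzero algebra in a tensor category is pure.

\begin{theorem}\label{thm:bimod}
Let $A$ be an algebra in $\cD$, and let $W$ be an $A$-bimodule. If $DW$ is an invertible $(D^2A,A)$-bimodule, then $W$ is dualizing in ${}_A\cD_A$. If $A$ is pure, the converse holds. In that case, $W\mapsto DW$ is a bijection between the isomorphism classes of dualizing objects and those of invertible $(D^2A,A)$-bimodules.
\end{theorem}

\begin{proof}
The internal homs of ${}_A\cD_A$ are $\lh_A$ and $\rh_A$; see \cite[\S4.1]{Dem}. So the forgetful functor, which is lax monoidal and conservative, is closed at every object. If $A$ is pure, the right module $DA$ embeds into the bimodule $A\ot DA$, and the left module $D'A$ embeds into the bimodule $D'A\ot A$. The forgetful functor is then cogenerating. The claims follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:dual}(i).
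\end{proof}

\begin{example}[Purity cannot be dropped]
Let $\cD$ be semisimple with simple objects $1_i$ and $p_i$ for $i\in\mathbb Z/3$. The nonzero products of simple objects are $1_i\ot1_i=1_i$ and $1_i\ot p_i=p_i=p_i\ot1_{i+1}$, and the associators are trivial. The object $k=\bigoplus_ip_i$ is dualizing, with $Dp_i=1_i$ and $D1_{i+1}=p_i$. For the algebra $A=1_1$ we have ${}_A\cD_A\simeq\vect$, which is a GV-category. But $D^2A=1_0$, and there is no nonzero $(A,D^2A)$-bimodule.
\end{example}

\begin{theorem}\label{thm:inner}
Let $\cD$ be a finite GV-category. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item ${}_A\cD_A$ is a GV-category for every algebra $A$.
\item ${}_A\cD_A$ is a GV-category for the algebra $A$ of Proposition~\ref{prop:test}.
\item $D^2$ is inner.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Assume (b). Triangular algebras are pure, so $A$ is Morita equivalent to $D^2A$ by Theorem~\ref{thm:bimod}. Proposition~\ref{prop:test} gives (c). Finally, assume (c), say $D^2\cong g\ot-\ot g^{-1}$. For any algebra $A$, the object $g\ot A$ is an invertible $(D^2A,A)$-bimodule with inverse $A\ot g^{-1}$. Theorem~\ref{thm:bimod} gives (a).
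\end{proof}

\subsection{Hopf algebroids}

\begin{theorem}\label{thm:algebroid}
Let $H$ be a Hopf algebroid over a finite-dimensional algebra $R$. Assume one of the following:
\begin{enumerate}[label=(\arabic*)]
\item As a left $R$-module and as a right $R$-module, $R^*$ embeds into a finite-dimensional $H$-module.
\item The Jacobson radical of $R$ is an $H$-submodule of the monoidal unit $R$.
\end{enumerate}
Then $K\in\Hmod$ is dualizing if and only if $K^*$ is an invertible $R$-bimodule. If moreover $R$ is basic, then $\Hmod$ is a GV-category if and only if $H$ has an antipode.
\end{theorem}

\begin{proof}
The forgetful functor $U\colon\Hmod\to\vect$ is lax monoidal, exact, conservative and closed at every object, with $A=R$. Under (1), it is cogenerating. Under (2), it is cogenerating as soon as a dualizing object exists, by Lemma~\ref{lem:rad}. The first claim follows from Theorem~\ref{thm:main}.

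Let $R$ be basic and $K$ dualizing. As a right module, $K^*$ is a projective generator whose endomorphism algebra is basic. Hence it is isomorphic to $R$, and the left action is multiplication twisted by an automorphism of $R$. The element corresponding to $1\in R$ is a free generator on both sides, so $H$ has an antipode by Lemma~\ref{lem:antipode}. The converse is \cite[Thm.~4.5]{All}.
\end{proof}

\begin{remark}[The two conditions]
Condition (1) holds if $R$ is self-injective. It also holds if $H$ is finite-dimensional and is a generator as a right module over $s(R)$ and over $t(R)$, for then $R^*$ embeds on either side into a sum of copies of $H^*$.

In characteristic zero, derivations of a finite-dimensional commutative algebra preserve its radical. So (2) holds for the enveloping algebra of every Lie--Rinehart algebra over such a base. Its finite-dimensional modules therefore form a GV-category exactly when it has an antipode. Kr\"ahmer and Rovi \cite{KR} showed that an antipode need not exist; their Lie--Rinehart algebra is not projective over its base.
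\end{remark}

The next example shows that no finiteness or projectivity assumption on $H$ forces a dualizing object to exist.

\begin{example}[A finite free Hopf algebroid without duality]\label{ex:taft}
Let $q\in\Bbbk$ be a primitive eighth root of unity. Let $\Lambda$ be the Hopf algebra of dimension $128$ generated by a grouplike element $g$ and by $x,y$, with
\begin{gather*}
g^8=1,\quad x^8=y^2=0,\quad gx=qxg,\quad gy=q^{-2}yg,\quad xy=q^{-2}yx,\\
\Delta(x)=x\ot1+g\ot x,\qquad\Delta(y)=y\ot1+g^2\ot y.
\end{gather*}
It belongs to the family in which Halbig \cite{Hal} found Hopf algebras without a pair in involution. Its antipode satisfies $S^2(x)=q^{-1}x$ and $S^2(y)=-y$. Let $\cD$ be the category of finite-dimensional $\Lambda$-modules, with $k=1$. The simple objects are the one-dimensional modules $\Bbbk_a$, on which $g$ acts by $q^a$. These are also the invertible objects, and their projective covers have dimension $16$.

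Let $Y$ be the module with basis $v_0,\dots,v_6$, where $gv_i=q^iv_i$, $xv_i=v_{i+1}$ with $v_7=0$, and $y$ acts as $x^6\ne0$. The module $D^2Y$ is the twist of $Y$ by $S^{\pm2}$, so on it $y$ acts as $q^{\pm2}x^6$. On $\Bbbk_a\ot Y\ot\Bbbk_b$, the element $y$ acts as $(-1)^ax^6$. Hence $D^2Y$ is not isomorphic to any $\Bbbk_a\ot Y\ot\Bbbk_b$.

Let $R$ be the triangular algebra with two vertices and $R_{01}=Y$. It is separated, since $\ell(L,0)=128$ and $\ell(L,1)=16$. By Lemma~\ref{lem:tri}, it is not Morita equivalent to $D^2R$. By Theorem~\ref{thm:bimod}, the category ${}_R\cD_R$ has no dualizing object.

Now regard $R$ as a $9$-dimensional $\Bbbk$-algebra. The $R$-bimodules in the category of all $\Lambda$-modules are the modules over a bialgebroid $H=R\ot\Lambda\ot R$; see \cite{Kad}. Their internal homs are $\lh_R$ and $\rh_R$. The forgetful functor to $R$-bimodules preserves both, because the antipode of $\Lambda$ is bijective. Thus $H$ is a Hopf algebroid, and it is free of rank $128$ as a left $R\ot R^{\mathrm{op}}$-module. Yet $\Hmod={}_R\cD_R$ is not a GV-category. By \cite[Thm.~4.5]{All}, $H$ has no antipode.
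\end{example}

\subsection{Local modules}
Let $A$ be a commutative algebra in a braided finite tensor category $\cD$. A left module is \emph{local} if its action is unchanged by the double braiding. Local modules form an abelian monoidal subcategory ${}_A\cD^{\mathrm{loc}}$ of ${}_A\cD$. In both categories the internal homs are $\lh_A$ and $\rh_A$; see \cite[\S4.1]{Dem}.

\begin{proposition}\label{prop:local}
A local module is dualizing in ${}_A\cD^{\mathrm{loc}}$ if and only if it is dualizing in ${}_A\cD$. Hence ${}_A\cD^{\mathrm{loc}}$ is a GV-category if and only if $P\ot_AD'A$ is local for some invertible object $P$ of ${}_A\cD$.
\end{proposition}

\begin{proof}
Both forgetful functors to $\cD$ are exact, conservative and closed at every object. The radical of $A$ is a local submodule of $A$. By Lemma~\ref{lem:rad} and Theorem~\ref{thm:main}, an object of either category is dualizing if and only if it is a Morita duality. This proves the first claim. The module $D'A$ is dualizing in ${}_A\cD$ by \cite[Thm.~3.9]{CMSY}, so the second claim follows from Remark~\ref{rem:GV}.
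\end{proof}

\begin{example}[Local modules without duality]\label{ex:fib}
Let $\cD$ be the Fibonacci modular category over $\mathbb C$, with $\tau\ot\tau\cong1\oplus\tau$ and twist $\theta_\tau=e^{4\pi i/5}$. Let $A=1\oplus\tau$, with zero product on $\tau$. This algebra is commutative.

The double braiding acts on the two summands of $\tau\ot\tau$ by $\theta_\tau^{-2}\ne1$ and $\theta_\tau^{-1}\neq1$. So a local module is an object $M$ together with a linear map $\Hom(1,M)\to\Hom(\tau,M)$. The indecomposable local modules are therefore $1$, $\tau$ and $A$.

A dualizing object is the dual of $A$, so it would be indecomposable of length two, and hence isomorphic to $A$. But $(\tau\lh_AA)\cong(\tau\lh\tau)\cong1\oplus\tau$ is not simple, although $\tau$ is. Thus ${}_A\cD^{\mathrm{loc}}$ is not a GV-category.
\end{example}

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Morita dualities}\label{app:morita}

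\begin{proof}[Proof of Lemma~\ref{lem:dual}]
(i) For objects $M$ and $N$ there are bijections
\begin{align*}
\Hom(A\ot M,M)&\cong\Hom(DM\ot A\ot M,k)\cong\Hom(DM\ot A,DM),\\
\Hom(N\ot A,N)&\cong\Hom(DN\ot N\ot A,k)\\
&\cong\Hom(B\ot DN\ot N,k)\cong\Hom(B\ot DN,DN),
\end{align*}
where the second chain uses the rotation of $A$. All steps are natural, and rotation is compatible with tensor products. Hence these bijections match actions with actions, commuting actions with commuting actions, and module morphisms with module morphisms. This gives the three antiequivalences.

Let $M$ be a left module with action $l$. The evaluation $D^2M\ot DM\to k$ is the rotation of the evaluation $\ev\colon DM\ot M\to k$. So the action of $B$ on $D(DM)$ is obtained from $\ev\circ(DM\ot l)$ by rotating first $M$ and then $A$. This is the rotation of $A\ot M$. By naturality, the resulting action is $D^2(l)$.

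(ii) The isomorphism $D(Z\lh N)\cong DN\ot Z$ of Remark~\ref{rem:GV} is given by the pairing
\[
DN\ot Z\ot(Z\lh N)\longrightarrow DN\ot N\longrightarrow k.
\]
The action on $Z\lh N$ is induced by the action on $N$. By naturality of rotation, the isomorphism is therefore $B$-linear. The right module $M\lh_AW$ is the equalizer of the two morphisms $(M\lh W)\rightrightarrows((A\ot M)\lh W)$ given by the left actions on $M$ and on $W$. The functor $D$ sends these to the two morphisms $P\ot A\ot M\rightrightarrows P\ot M$ given by the actions on $M$ and on $P$. Their coequalizer is $P\ot_AM$.

(iii) By (i) and (ii), $W$ is a Morita duality if and only if $F=(P\ot_A-)\colon{}_A\cD\to{}_B\cD$ is an equivalence. This holds if $P$ is invertible.

Conversely, let $F$ be an equivalence. It is a strong right $\cD$-module functor, and hence so is its quasi-inverse $G$. The morphism $G(B)\ot B\cong G(B\ot B)\to G(B)$ makes $P'=G(B)$ an $(A,B)$-bimodule with $P\ot_AP'\cong B$ as bimodules. Then $F(P'\ot_BP)\cong P\cong F(A)$, compatibly with the right $A$-actions. Since $F$ is fully faithful, $P'\ot_BP\cong A$ as bimodules.
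\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gen}]
Write $[P,N]$ for $P\lh_BN$, with evaluation $\ev_N\colon P\ot[P,N]\to N$. We identify $A$ with $[P,P]$. It then acts on $P$ by $\ev_P$ and on $[P,N]$ by composition. Denote the action on a left $B$-module $N$ by $l_N$.

Put $I=P\ot[P,B]$ and $\tau=\ev_B\colon I\to B$. The given morphism $P\ot Y\to B$ factors through $\tau$, so $\tau$ is a strong epimorphism. Let $c_N\colon[P,B]\ot N\to[P,N]$ be the transpose of $l_N\circ(\tau\ot N)$. Let $\pi\colon P\ot[P,N]\to E$ be the projection onto $E=P\ot_A[P,N]$, and put
\[
\sigma=\pi\circ(P\ot c_N)\colon I\ot N\longrightarrow E.
\]
Then $\epsilon_N\circ\sigma=l_N\circ(\tau\ot N)$ is a strong epimorphism, and hence so is $\epsilon_N$. It remains to show that $\epsilon_N$ is monic.

We claim that
\begin{equation}\label{eq:context}
\sigma\circ(I\ot\epsilon_N)=l_E\circ(\tau\ot E)\colon\ I\ot E\longrightarrow E.
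\end{equation}
Consider the two morphisms $[P,B]\ot P\ot[P,N]\to[P,N]$ given by $c_N\circ([P,B]\ot\ev_N)$ and by $c_P\ot[P,N]$ followed by composition. Their transposes are
\[
l_N\circ(\tau\ot\ev_N)\qquad\text{and}\qquad\ev_N\circ\big((l_P\circ(\tau\ot P))\ot[P,N]\big).
\]
These agree because $\ev_N$ is $B$-linear. As $\pi$ is $A$-balanced, it follows that
\begin{align*}
\sigma\circ(I\ot\ev_N)&=\pi\circ\big((\ev_P\circ(P\ot c_P))\ot[P,N]\big)\\
&=\pi\circ\big((l_P\circ(\tau\ot P))\ot[P,N]\big)=l_E\circ(\tau\ot\pi).
\end{align*}
Cancelling the epimorphism $I\ot\pi$ gives \eqref{eq:context}.

Now let $u,u'\colon Z\to E$ satisfy $\epsilon_Nu=\epsilon_Nu'$. By \eqref{eq:context}, we have $l_E\circ(\tau\ot u)=l_E\circ(\tau\ot u')$. Since $\tau\ot Z$ is an epimorphism, $l_E\circ(B\ot u)=l_E\circ(B\ot u')$. Precomposing with the unit of $B$ gives $u=u'$.
\end{proof}

\subsection{Triangular algebras}\label{app:tri}

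\begin{proof}[Proof of Lemma~\ref{lem:tri}]
The algebra $B=\Sigma A$ is triangular. Let $P$ be an invertible $(B,A)$-bimodule with inverse $P'$. The diagonal idempotents give decompositions $P=\bigoplus P_{vw}$ and $P'=\bigoplus P'_{vw}$, and we use $e_vP$ and $Pe_w$ for rows and columns.

The equivalence $\cD_A\to\cD_B$ induced by $\Sigma$ preserves vertices. So the lengths of the indecomposable projectives at a given vertex are the same for $A$ and for $B$, and by separatedness they determine the vertex. Every equivalence preserves these lengths. Hence $-\ot_BP$ sends simple modules at $v$ to simple modules at $v$. In particular, all composition factors of $e_vP\cong e_vB\ot_BP$ lie at vertices $w\geq v$. Thus $P_{vw}=0$ for $w<v$, and the same holds for $P'$.

Put $g_v=P_{vv}$ and $g_v'=P'_{vv}$. The $(v,v)$-entries of the isomorphisms $P\ot_AP'\cong B$ and $P'\ot_BP\cong A$ give $g_v\ot g_v'\cong1\cong g_v'\ot g_v$. So $g_v$ is invertible.

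The right actions define module morphisms
\[
\rho_v\colon g_v\ot e_vA\longrightarrow e_vP,\qquad\rho_v'\colon g_v'\ot e_vB\longrightarrow e_vP'.
\]
Applying $-\ot_AP'$ to $\rho_v$ gives a morphism $m\colon g_v\ot e_vP'\to e_vB$. The composite
\[
m\circ(g_v\ot\rho_v')\colon\ g_v\ot g_v'\ot e_vB\longrightarrow e_vB
\]
is $B$-linear, and at the vertex $v$ it is the isomorphism $g_v\ot g_v'\cong1$. It is therefore invertible. As $-\ot_AP'$ and $g_v\ot-$ are equivalences, $\rho_v$ is a split epimorphism and $\rho_v'$ is a split monomorphism. Exchanging $P$ and $P'$ shows that $\rho_v$ is also a split monomorphism. So $\rho_v$ is invertible.

By the mirror argument, the left action $\lambda_w\colon Be_w\ot g_w\to Pe_w$ is invertible. We obtain isomorphisms
\[
\Sigma A_{vw}\ot g_w\xrightarrow{\ \lambda_w\ }P_{vw}\xrightarrow{\ \rho_v^{-1}\ }g_v\ot A_{vw}.
\]
They are compatible with the products because the two actions on $P$ are associative and commute. Tensoring with $g_w^{-1}$ gives $\theta_{vw}$.
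\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
\emph{The algebra.} Let $G$ be a projective generator of $\cD$, and put
\[
V=1\oplus G,\qquad V'=V\oplus V,\qquad Q=V\ot V.
\]
Then $V'\ot V=Q\oplus Q$. Choose a basis $f_1=\id,f_2,\dots,f_m$ of $\End(Q)$. Let $p_3,\dots,p_{n-1}\colon Q\oplus Q\to Q$ be the row vectors $(\id,0)$, $(0,\id)$, $(\id,f_1),\dots,(\id,f_m)$. For $3\le j<n$ and $v<n$, set
\begin{gather*}
A_{01}=V',\qquad A_{12}=V,\qquad A_{02}=Q\oplus Q,\\
A_{0j}=Q,\qquad A_{1j}=V,\qquad A_{2j}=1,\qquad A_{vn}=1^{\oplus N_v},
\end{gather*}
and let the other off-diagonal entries be zero.

The products $A_{01}\ot A_{12}\to A_{02}$ and $A_{12}\ot A_{2j}\to A_{1j}$ are identities. The products $A_{02}\ot A_{2j}\to A_{0j}$ and $A_{01}\ot A_{1j}\to A_{0j}$ are $p_j$. All other products of two off-diagonal entries vanish. The only nontrivial instances of associativity concern $A_{01}\ot A_{12}\ot A_{2j}$, where both bracketings give $p_j$.

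We have $\ell(L,v)\ge N_v$, and the numbers $\ell(L,w)$ with $w>v$ do not involve $N_v$. Choosing $N_{n-1},\dots,N_0$ in this order and large enough makes $A$ separated.

\smallskip
\emph{Naturality.} Suppose that $\Sigma A$ is Morita equivalent to $A$, and take $g_v$ and $\theta_{vw}$ from Lemma~\ref{lem:tri}. Write $T_{vw}=g_v\ot-\ot g_w^{-1}$ and $T=T_{02}$. Using the isomorphism $\theta_{2j}\colon1\to g_2\ot g_j^{-1}$, we may assume that $g_j=g_2$ and that $\theta_{2j}$ is the canonical isomorphism. Compatibility with the product $A_{02}\ot A_{2j}\to A_{0j}$ then reads
\[
T(p_j)\circ\theta_{02}=\theta_{0j}\circ\Sigma(p_j).
\]
The rows $(\id,0)$ and $(0,\id)$ show that $\theta_{02}$ is diagonal, say $\theta_{02}=\vartheta\oplus\vartheta'$. The row $(\id,f_i)$ shows that $T(f_i)\vartheta'=\vartheta\,\Sigma(f_i)$. Taking $i=1$ gives $\vartheta'=\vartheta$. Hence $\vartheta\colon\Sigma Q\to TQ$ commutes with all of $\End(Q)$.

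It follows that $\vartheta$ defines a natural isomorphism $\Sigma\to T$ on the summands of direct sums of copies of $Q$. These include all projectives, since $G$ is a summand of $Q$. Both functors are right exact, so the restriction to projectives extends to a natural isomorphism $\gamma\colon\Sigma\to T$ on $\cD$. Naturality with respect to an epimorphism $G^{\oplus r}\to Q$ gives $\gamma_Q=\vartheta$. Therefore
\begin{equation}\label{eq:gamma}
\gamma_{V'\ot V}=\theta_{02}=\theta_{01}\ot\theta_{12}.
\end{equation}

\smallskip
\emph{Monoidality.} Fix a summand $1$ of $V'$ and of $V$. Let $a\colon1\to T_{01}(1)$ and $b\colon1\to T_{12}(1)$ be the corresponding diagonal entries of $\theta_{01}$ and $\theta_{12}$. By \eqref{eq:gamma} and the naturality of $\gamma$,
\[
\gamma_{V'}=\theta_{01}\ot b,\qquad\gamma_V=a\ot\theta_{12},\qquad\gamma_1=a\ot b.
\]
The first equation shows that $T_{01}(V')\ot b$ is invertible. So is its retract $T_{01}(1)\ot b$, and hence so is $b$. Likewise, $a$ is invertible.

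We may thus assume that $g_0=g_1=g_2=g$, with $a$ and $b$ the canonical isomorphisms. Then $T=g\ot-\ot g^{-1}$, the transformation $\gamma$ preserves the unit, and \eqref{eq:gamma} becomes $\gamma_{V'\ot V}=\gamma_{V'}\ot\gamma_V$. Every object is a quotient of a direct sum of copies of $V$, and also of $V'$. Since $\ot$ and $\Sigma$ preserve epimorphisms, $\gamma_{X\ot Y}=\gamma_X\ot\gamma_Y$ for all $X$ and $Y$. So $\gamma$ is monoidal, and $\Sigma$ is inner.
\end{proof}

\subsection{Hopf algebroids}\label{app:hopf}

\begin{proof}[Proof of Lemma~\ref{lem:antipode}]
The functional $\upsilon$ identifies $K$ with $R^*$, once as a left and once as a right $R$-module. So for every $H$-module $X$, of any dimension, $\phi\mapsto\upsilon\phi$ identifies both $K\rh X$ and $X\lh K$ with $X^*$.

Let $h\in H$, and take $h_i,h_i'$ as in \eqref{eq:trans}. Choose $r_i\in R$ with $\upsilon(h_i\,-)=\upsilon(t(r_i)\,-)$ on $K$, and put $S(h)=\sum_it(r_i)h_i'$. Since the elements of $K\rh X$ are right $R$-linear, the action on $(K\rh X)\cong X^*$ becomes
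\[
(hf)(x)=f(S(h)x).
\]
Taking $X=H$ shows that this formula determines $S(h)$, and that $S$ is an algebra antihomomorphism. The right $R$-action on $K\rh X$ is $(\phi r)(x)=\phi(rx)$, so $St=s$. In the same way, the action on $(X\lh K)\cong X^*$ is given by an antihomomorphism $S'$.

The units $d_X$ and $\widetilde d_X$ are $H$-linear, and both correspond to the canonical map $X\to X^{**}$. Taking $X=H$ gives $SS'=\id=S'S$.

Finally, the transpose of the evaluation is an $H$-linear map
\[
\big(K\rh(X\ot_RY)\big)\ot_RX\longrightarrow(K\rh Y),\qquad f\ot x\longmapsto f(x\ot-).
\]
Its linearity says that
\[
f\big(x\ot S(h)y\big)=f\big(S(h_{(1)})_{(1)}h_{(2)}x\ot S(h_{(1)})_{(2)}y\big)
\]
for all $f\in(X\ot_RY)^*$. For $X=Y=H$ and $x=y=1$, this is \eqref{eq:S1}. The map $y\ot f\mapsto f(-\ot y)$ from $Y\ot_R((X\ot_RY)\lh K)$ to $X\lh K$ gives \eqref{eq:S2} in the same way.
\end{proof}

\subsection{Radicals}\label{app:rad}

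\begin{proof}[Proof of Lemma~\ref{lem:rad}]
Let $J=U(J_0)$ be the radical of $A$, where $J_0\subseteq1$, and put $\bar A=A/J=U(1/J_0)$. The algebra $\bar A$ has no nonzero nilpotent ideal. By the main theorem of \cite{CSZ}, it is \emph{exact}: for every left $\bar A$-module $L$ and every projective $X\in\cD$, the module $L\ot X$ is projective over $\bar A$. Every simple left $A$-module $L$ is killed by $J$. So $L\ot X$ is a summand of $\bar A\ot X'$ for some projective $X'$. We also use that the projectives of $\cD$ form a tensor ideal closed under duals \cite{EGNO}.

Since $-\lh K$ is an antiequivalence, $(1\lh K)\to(J_0\lh K)$ is an epimorphism. Applying $U$ shows that $(A\lh_AW)\to(J\lh_AW)$ is an epimorphism. For projective $X'$, the map
\[
\Hom_A(A\ot X',W)\longrightarrow\Hom_A(J\ot X',W)
\]
is therefore surjective. As $A\ot X'$ is a projective $A$-module, $\Ext^1_A(\bar A\ot X',W)=0$. For simple $L$ and projective $X$, we conclude that
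\[
\Ext^1_A(L,W\rh X)\cong\Ext^1_A(L\ot X,W)=0.
\]
Hence $W\rh X$ is an injective left module for every projective $X$.

By \eqref{eq:key}, the left module $\bar A$ is $W$-reflexive, so it embeds into $W\rh Z$ for some $Z\in\cD$. Let $L$ be simple and let $X\ne0$ be projective. The nonzero module $L\ot X$ embeds into $\bar A\ot X'$, and hence into $(W\rh Z)\ot X'$. By rigidity, we obtain a nonzero module morphism $L\to(W\rh X'')$ with $X''$ projective.

Thus every semisimple left module embeds into an injective module of the form $W\rh X$. Extending such an embedding from the socle of $D'A$ gives an embedding of $D'A$ into $U(K)\rh X$. The argument for $DA$ is symmetric.
\end{proof}

\end{document}
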